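\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}_1}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\condR}{\textup{(R$_{\alpha,\kappa}$)}}

\begin{document}

\title{\bf All limit laws of the non-linear renormalization of continuous-state branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Y_t,t\geq0)$ be a non-explosive continuous-state branching process with immigration, with branching mechanism $\Psi$ and immigration mechanism $\Phi$, and let $r_t$ be the Laplace exponent of $Y_t$ when $Y_0=0$. Foucart, Ma and Yuan proved that $r_t(1/Y_t)$ is asymptotically standard exponential if $\Psi$ is non-critical and $\int_0\frac{\Phi(u)}{|\Psi(u)|}\ddr u=\infty$. We decide, for every pair $(\Psi,\Phi)$, whether $r_t(1/Y_t)$ converges in law, and we identify the limit. When the integral diverges, the exponential limit holds if and only if $u^2\Phi'(u)=o(|\Psi(u)|+u\Phi(u))$ as $u\to0$. Another limit exists if and only if $\Phi$ is regularly varying at $0$ with positive index and $\Psi(u)/(u\Phi(u))$ has a finite limit. The latter condition also characterizes the existence of a linear renormalization. For the process started from $0$, we find the Kolmogorov distance to the exponential law at every time, up to universal constants.
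\end{abstract}

\noindent{\bf Key words.} Continuous-state branching processes, Immigration, Non-linear renormalization, Domain of attraction, Rate of convergence, Mercerian theorem.

\section{Introduction}

Continuous-state branching processes with immigration (CBI processes) go back to Kawazu and Watanabe \cite{KW}. The law of such a process $(Y_t,t\geq0)$ is described by a branching mechanism $\Psi$ and an immigration mechanism $\Phi$. Pinsky \cite{Pinsky} observed that its long-term behaviour depends on whether
\begin{equation}\label{D}\tag{D}
\int_0\frac{\Phi(u)}{|\Psi(u)|}\ddr u=\infty.
\end{equation}
If the integral converges, the process has a stationary law or grows like the process without immigration. If it diverges, a linear renormalization need not exist. For Galton--Watson processes with immigration, this was shown by Cohn \cite{Cohn}, and limit theorems in various regimes are due to Pakes \cite{Pakes} and Barbour and Pakes \cite{BP}.

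Foucart, Ma and Yuan \cite{FMY} found a single renormalization covering all the non-critical regimes. Write $r_t(\lambda)=-\ln\E_0[e^{-\lambda Y_t}]$. Their main theorem states that if $\Psi'(0+)\neq0$ and \eqref{D} holds, then for every initial value
\begin{equation}\label{main}
r_t(1/Y_t)\tod\ee\quad\text{as }t\to\infty,
\end{equation}
with $\ee$ standard exponential. This is a relative of Darling's theorem on sums with slowly varying tails \cite{Darling}; see \cite{NV} for a proof of the latter by Laplace transforms. Critical processes are treated in \cite[Section 3.4]{FMY} when $\Psi$ is regularly varying and the integral diverges in one of three prescribed ways. There \eqref{main} sometimes holds and sometimes fails. Foucart and Yuan \cite{FY}, following Iksanov and Kabluchko \cite{IK} in the discrete setting, later proved functional limit theorems. These allow critical branching, and assume regular variation either of the mechanisms or of $y\mapsto y\Phi(e^{-y})$. All these limit theorems give sufficient conditions. They leave open the range of validity of \eqref{main}, and what can happen outside it.

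We answer both questions without any regularity assumption. First (Theorem \ref{thmE}), \eqref{main} holds for every initial value if and only if \eqref{D} holds and
\begin{equation}\label{E}\tag{E}
\lim_{u\to0}\frac{u^2\Phi'(u)}{|\Psi(u)|+u\Phi(u)}=0 .
\end{equation}
Condition \eqref{E} is automatic in the non-critical case. Our main result (Theorem \ref{thmall}) is that under \eqref{D}, $r_t(1/Y_t)$ has a limit in law other than $\ee$ if and only if, for some $\alpha\in(0,1]$ and $\kappa\in[0,\infty)$,
\begin{equation}\tag{R$_{\alpha,\kappa}$}
\Phi\text{ is regularly varying at $0$ with index }\alpha,\qquad \lim_{u\to0}\frac{\Psi(u)}{u\Phi(u)}=\frac{\kappa}{\alpha}.
\end{equation}
The limit is then an explicit function of a Linnik or stable variable, and it determines $(\alpha,\kappa)$. The sufficiency of \condR{} is essentially known, see \cite[Section 3.4]{FMY} and \cite[Proposition 1]{FY}. The difficulty lies in its necessity: the regularity of two unknown functions has to be recovered from the convergence of one-dimensional laws to an unspecified limit. As a consequence, \condR{} is also necessary for a linear renormalization (Corollary \ref{corlin}).

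We also make \eqref{main} quantitative, which appears to be new in the non-critical case as well. For the process started from $0$, Theorem \ref{thmrate} gives the Kolmogorov distance between $r_t(1/Y_t)$ and $\ee$ up to universal constants, for all $\Psi$, $\Phi$ and $t$. Finally, when \eqref{D} fails, $r_t(1/Y_t)$ always converges in law (Proposition \ref{propconv}), so that every case is settled.

\textbf{Notation:} $\P_x$ is the law of the process started from $x\geq0$. Convergence and equality in law are written $\tod$ and $\overset{d}{=}$; for nonnegative variables, convergence is understood in $[0,\infty]$. We set $1/0=\infty$. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$, and $\int_0$ for an integral over a small right neighbourhood of $0$. Euler's constant is denoted by $\gamma$.

Section \ref{prelim} collects the facts that we use. The distance to the exponential law is estimated in Section \ref{secrate}, and the criterion \eqref{E} is deduced in Section \ref{secE}. Section \ref{secall} contains the classification of the limit laws. Section \ref{secconv} deals with the case of a convergent integral.

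\section{Preliminaries}\label{prelim}

We refer to \cite{KW}, \cite[Chapter 3]{Li} and \cite[Chapter 12]{Kyp} for CBI processes. The mechanisms have the form
\[
\Psi(u)=b_0u+\frac{\sigma^2}{2}u^2+\int_0^\infty(e^{-uz}-1+uz\mathbf 1_{\{z\leq1\}})\pi(\ddr z),\qquad
\Phi(u)=\beta u+\int_0^\infty(1-e^{-uz})\nu(\ddr z),
\]
with $b_0\in\R$, $\sigma,\beta\geq0$ and $\int(1\wedge z^2)\pi(\ddr z)+\int(1\wedge z)\nu(\ddr z)<\infty$. Our only standing assumptions are $\Phi\not\equiv0$ and the non-explosion condition $\int_0\ddr u/|\Psi(u)|=\infty$. Put $b=\Psi'(0+)\in[-\infty,\infty)$. The process is called critical if $b=0$. This includes the case $\Psi\equiv0$, in which \eqref{D} holds. For $\lambda>0$,
\begin{equation}\label{laplace}
\E_x[e^{-\lambda Y_t}]=e^{-xv_t(\lambda)-r_t(\lambda)},\qquad r_t(\lambda)=\int_0^t\Phi(v_s(\lambda))\ddr s,
\end{equation}
where $\partial_tv_t(\lambda)=-\Psi(v_t(\lambda))$ and $v_0(\lambda)=\lambda$. As $t\to\infty$, $v_t(\lambda)$ tends monotonically to $\rho=\inf\{u>0:\Psi(u)\geq0\}\in[0,\infty]$, and $\rho>0$ exactly when $b<0$. Primes denote derivatives in $\lambda$. If $\Psi(\lambda)\neq0$, then $\int_{v_t(\lambda)}^\lambda\ddr u/\Psi(u)=t$, and therefore
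\begin{equation}\label{deriv}
v_t'(\lambda)=\frac{\Psi(v_t(\lambda))}{\Psi(\lambda)},\qquad r_t(\lambda)=\int_{v_t(\lambda)}^\lambda\frac{\Phi(u)}{\Psi(u)}\ddr u,\qquad r_t'(\lambda)=\frac{\Phi(\lambda)-\Phi(v_t(\lambda))}{\Psi(\lambda)}.
\end{equation}
For $t>0$ the function $r_t$ is an increasing bijection from $(0,\infty)$ onto $(0,r_t(\infty))$. We denote its inverse by $c\mapsto\lambda_t(c)$, and we set
\[
W_t=r_t(1/Y_t),\qquad p_t=\P_0(Y_t=0)=e^{-r_t(\infty)}.
\]

A Bernstein function is a function on $(0,\infty)$ of the same form as $\Phi$, plus a nonnegative constant. We use the following standard facts without further comment, see \cite[Chapter 3]{SSV}. A Bernstein function $B$ is concave, satisfies $uB'(u)\leq B(u)$, and is constant if $B'$ vanishes at one point. Any sequence of Bernstein functions with $B_n(1)$ bounded has a pointwise convergent subsequence. A finite pointwise limit of Bernstein functions is a Bernstein function, and the functions and their derivatives then converge locally uniformly on $(0,\infty)$.

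The functions $v_t$ and $r_t$ are Bernstein functions. If $b=0$, so is
\[
\Psi(u)/u=\frac{\sigma^2}{2}u+\int_0^\infty(1-e^{-uz})\pi((z,\infty))\ddr z .
\]
In that case $\Psi(u)/u$ is nondecreasing, $\Psi(u)/u^2$ is nonincreasing, and $v_t'\leq1$.

Our conditions are expressed through the functions
\[
\epsilon(u)=\frac{u\Phi'(u)}{\Phi(u)}\in(0,1],\qquad h(u)=\frac{|\Psi(u)|}{u\Phi(u)},\qquad \chi(u)=\frac{\epsilon(u)}{1+h(u)}.
\]
Condition \eqref{E} reads $\chi(u)\to0$ as $u\to0$. If $b=0$, differentiation in $t$ shows that
\begin{equation}\label{recip}
\frac1{\Phi(v_t(\lambda))}=\frac1{\Phi(\lambda)}+\int_0^t(\epsilon h)(v_s(\lambda))\ddr s .
\end{equation}
In particular, if $b=0$ and $h\leq H$ on $(0,\lambda]$ for some $H>0$, then
\begin{equation}\label{sandwich}
H^{-1}\ln\big(1+Ht\Phi(\lambda)\big)\leq r_t(\lambda)\leq t\Phi(\lambda).
\end{equation}

The first part of the next lemma comes from \cite[Section 3.2]{FMY}. The second part reduces the study under \eqref{D} to $x=0$.

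\begin{lemma}\label{leminit}
{\rm(i)} If \eqref{D} holds or $b<0$, then as $t\to\infty$, $r_t(\lambda)\to\infty$ for all $\lambda>0$, $p_t\to0$, and $\lambda_t(c)\to0$ for all $c>0$. Under \eqref{D}, also $v_t(\lambda_t(c))\to0$.

{\rm(ii)} Assume \eqref{D}. If $W_t$ converges in law under one $\P_x$, it converges to the same limit under every $\P_x$. The same is true of $\eta(t)Y_t$ for any positive function $\eta$.
\end{lemma}

\begin{proof}
(i) If $b<0$, then $r_t(\lambda)\geq t\Phi(\lambda\wedge\rho)$. If $\Psi\equiv0$, then $r_t=t\Phi$. In the other cases $v_t(\lambda)\to0$, and $r_t(\lambda)\to\infty$ by \eqref{deriv} and \eqref{D}. The claims on $p_t$ and $\lambda_t(c)$ follow. For the last claim, use $v_t(\lambda)\leq\lambda$ if $b\geq0$. If $b<0$, the integral of $\Phi/|\Psi|$ from $\lambda_t(c)$ to $v_t(\lambda_t(c))$ equals $c$ for large $t$, so \eqref{D} forces the upper endpoint to tend to $0$.

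(ii) Let $Y_t$ have its law under $\P_0$ and let $X_t$ be independent of it, with Laplace exponent $xv_t$. Then $Y_t+X_t$ has the law of the process at time $t$ under $\P_x$. For $a,c>0$ and large $t$, Markov's inequality gives
\[
\P(X_t\geq aY_t)\leq\P(\lambda_t(c)Y_t<1)+\P(\lambda_t(c)X_t\geq a)\leq e^{1-c}+\frac{xv_t(\lambda_t(c))}{1-e^{-a}}.
\]
Letting $t\to\infty$ and then $c\to\infty$, we see that $Y_t/(Y_t+X_t)\to1$ in probability. On $\{Y_t>0\}$, concavity gives
\[
\frac{Y_t}{Y_t+X_t}\leq\frac{r_t(1/(Y_t+X_t))}{r_t(1/Y_t)}\leq1 ,
\]
and both assertions follow.
\end{proof}

\begin{lemma}\label{lemlin}
Let $t_n,\eta_n>0$. Suppose that $r_{t_n}(\eta_n\theta)\to R(\theta)<\infty$ for all $\theta>0$, with $R(0+)=0$ and $R(\infty)=\infty$. Then $R$ is the Laplace exponent of a random variable $V\in(0,\infty)$, and under $\P_0$ one has $\eta_nY_{t_n}\tod V$ and $W_{t_n}\tod R(1/V)$.
\end{lemma}

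\begin{proof}
The existence of $V$ and the first convergence follow from the continuity theorem for Laplace transforms. The second follows from the first, since $r_{t_n}(\eta_n\,\cdot)\to R$ locally uniformly on $(0,\infty)$.
\end{proof}

We shall also need a special case of a classical result on convolution equations.

\begin{theorem}[Deny \cite{Deny}]\label{thmDeny}
Let $\omega$ be a positive integrable function on $\R$ and $F$ a nonnegative continuous function with $F=F*\omega$. Then $F$ is a linear combination, with nonnegative coefficients, of the functions $z\mapsto e^{az}$, where $a$ runs over the real roots of $\int e^{-az}\omega(z)\ddr z=1$. (There are at most two such roots.)
\end{theorem}

\section{Results}

\subsection{Distance to the exponential law}\label{secrate}

For $t>0$ set
\[
d_t=\sup_{c>0}\big|\P_0(W_t>c)-e^{-c}\big|,\qquad \delta_t=\sup_{\lambda>0}\lambda r_t'(\lambda)e^{-r_t(\lambda)}.
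\]
By \eqref{deriv}, $\delta_t$ is explicit in terms of $\Psi$ and $\Phi$.

\begin{theorem}\label{thmrate}
There is a universal constant $c_0>0$ such that for all $\Psi$, $\Phi$ and $t>0$,
\[
\max\{p_t,\,c_0\delta_t\}\leq d_t\leq\max\{p_t,\,(e-1)\delta_t\}.
\]
\end{theorem}

\begin{proof}
For every $y\geq0$ one has $|\mathbf 1_{\{y<1\}}-e^{-y}|\leq(e-1)ye^{-y}$. Since $\{W_t>r_t(\lambda)\}=\{\lambda Y_t<1\}$, this gives, for all $x\geq0$ and $\lambda>0$,
\begin{equation}\label{basic}
\big|\P_x(W_t>r_t(\lambda))-e^{-xv_t(\lambda)-r_t(\lambda)}\big|\leq(e-1)\lambda\big(xv_t'(\lambda)+r_t'(\lambda)\big)e^{-xv_t(\lambda)-r_t(\lambda)}.
\end{equation}
The values $c\geq r_t(\infty)$, if there are any, contribute exactly $p_t$ to the supremum defining $d_t$. This proves the upper bound and $d_t\geq p_t$.

The remaining bound is obtained by a division argument, as in Wiener's Tauberian theory. Let $\mu_t(\ddr z)=\P_0(Y_t>0,\ln Y_t\in\ddr z)$ and
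\begin{equation}\label{kernels}
g(z)=e^{-z}\exp(-e^{-z}),\qquad \Delta(z)=\mathbf 1_{\{z>0\}}-\exp(-e^{-z}),\qquad z\in\R .
\end{equation}
For $\lambda=e^{-z}$,
\begin{equation}\label{convol}
\mu_t*g(z)=\lambda r_t'(\lambda)e^{-r_t(\lambda)},\qquad \mu_t*\Delta(z)=\P_0(W_t>r_t(\lambda))-e^{-r_t(\lambda)} .
\end{equation}
Write $\hat f(\xi)=\int e^{-i\xi z}f(z)\ddr z$. The function $g$ is in the Schwartz class, $\hat g(\xi)=\Gamma(1+i\xi)$, and $\hat\Delta(\xi)=(1-\hat g(\xi))/(i\xi)$. In particular $\hat\Delta(0)=\gamma$. Since $|\hat g(\xi)|<1$ for $\xi\neq0$, the smooth function $\hat\Delta$ has no zero. Hence $\hat g/\hat\Delta=i\xi\hat g/(1-\hat g)$ is the Fourier transform of a Schwartz function $m$. Thus $g=\Delta*m$, and
\[
\delta_t=\|\mu_t*g\|_\infty\leq\|m\|_1\|\mu_t*\Delta\|_\infty\leq\|m\|_1d_t .\qedhere
\]
\end{proof}

\begin{remark}
Under $\P_x$ the same proof gives the two-sided bound with $xv_t+r_t$ in place of $r_t$ throughout. For $W_t$ itself, \eqref{basic} and $\lambda v_t'\leq v_t$ show that the upper bound holds under $\P_x$ after adding $e\sup_\lambda(1-e^{-xv_t(\lambda)})e^{-r_t(\lambda)}$.
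\end{remark}

\begin{example}
Let $b>0$ and $\Phi(e^{-y})\sim ab/y$ as $y\to\infty$, with $a>0$. This is the regime (L) of \cite{FMY}. Then
\[
d_t=t^{-\min(a,1)+o(1)} .
\]
Indeed, $f(s)=\Phi(v_s(1))\sim a/s$. Every $\lambda\leq1$ is of the form $v_s(1)$, and by \eqref{deriv}, for any $a'\in(0,a)$,
\[
\lambda r_t'(\lambda)e^{-r_t(\lambda)}\asymp\big(f(s)-f(s+t)\big)e^{-\int_s^{s+t}f}\leq\frac{C}{1+s}\Big(\frac{1+s}{1+s+t}\Big)^{a'}\leq Ct^{-\min(a',1)} .
\]
The choices $s=0$ and $s=t$ give the orders $t^{-a+o(1)}$ and $1/t$. For large $t$, both $p_t$ and the terms with $\lambda>1$ are at most $r_t(1)e^{-r_t(1)}=t^{-a+o(1)}$.
\end{example}

\subsection{A necessary and sufficient condition for the exponential limit}\label{secE}

\begin{theorem}\label{thmE}
The following are equivalent.
\begin{itemize}
\item[i)] $r_t(1/Y_t)\tod\ee$ under $\P_x$, for every $x\geq0$.
\item[ii)] Conditions \eqref{D} and \eqref{E} hold.
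\end{itemize}
Under \eqref{D}, they are also equivalent to each of the following.
\begin{itemize}
\item[iii)] $r_t(1/Y_t)\tod\ee$ under $\P_x$, for some $x\geq0$.
\item[iv)] For two independent copies $Y,\tilde Y$ started from $0$, $Y_t/\tilde Y_t\tod\Lambda$, where $\P(\Lambda=0)=\P(\Lambda=\infty)=\frac12$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{E} says that $\min\{\epsilon(u),1/h(u)\}\to0$. If $b\neq0$, then $h(u)\to\infty$, and we recover the main theorem of \cite{FMY}, together with the ratio limit in \cite[Corollary 1]{FMY}. For an arbitrary critical $\Psi$, \eqref{E} holds as soon as $u\Phi(u)=o(\Psi(u))$ or $\Phi$ is slowly varying at $0$. Example \ref{exmixed} shows that it can hold when both of these fail.
\end{remark}

In the critical case, the link between $\delta_t$ and $\chi$ is given by the following lemma.

\begin{lemma}\label{lemchi}
Assume $b=0$.

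{\rm(i)} If $r_{t_n}(\lambda_n)\leq C$ for all $n$ and $\chi(\lambda_n)\to0$, then $\lambda_nr_{t_n}'(\lambda_n)\to0$.

{\rm(ii)} If $r_t(\lambda)=1$, then $\lambda r_t'(\lambda)\geq\chi(\lambda)$.
\end{lemma}

\begin{proof}
(i) By passing to subsequences, we may assume that either $h(\lambda_n)\to\infty$, or $h(\lambda_n)\leq H$ and $\epsilon(\lambda_n)\to0$. In the first case \eqref{deriv} gives $\lambda_nr_{t_n}'(\lambda_n)\leq1/h(\lambda_n)\to0$.

In the second case put $\phi_n(u)=\Phi(\lambda_nu)/\Phi(\lambda_n)$. Then $\phi_n(1)=1$ and $\phi_n'(1)\to0$, so every subsequential limit of $\phi_n$ is the constant $1$. Hence $\phi_n\to1$ and $\phi_n'\to0$ on $(0,\infty)$. Let $T_n=2C/\Phi(\lambda_n)$ and $\theta=e^{-2CH}$. Since $\Psi(u)/u$ is nondecreasing, $\partial_s\ln v_s(\lambda_n)\geq-H\Phi(\lambda_n)$, so $v_s(\lambda_n)\geq\theta\lambda_n$ for $s\leq T_n$. For large $n$ we get $r_{T_n}(\lambda_n)\geq2C\phi_n(\theta)>C$, and so $t_n\leq T_n$. Using $v_s'\leq1$,
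\[
\lambda_nr_{t_n}'(\lambda_n)=\lambda_n\int_0^{t_n}\Phi'(v_s(\lambda_n))v_s'(\lambda_n)\ddr s\leq T_n\lambda_n\Phi'(\theta\lambda_n)=2C\phi_n'(\theta)\longrightarrow0 .
\]

(ii) There is equality if $\Psi\equiv0$. Otherwise let $v=v_t(\lambda)$. Since $\Psi(u)/u^2$ is nonincreasing,
\[
1=\int_v^\lambda\frac{\Phi(u)}{\Psi(u)}\ddr u\leq\frac{\lambda^2\Phi(\lambda)}{\Psi(\lambda)}\Big(\frac1v-\frac1\lambda\Big)=\frac{\lambda/v-1}{h(\lambda)},
\]
that is, $v/\lambda\leq1/(1+h(\lambda))$. By \eqref{deriv} and the concavity of $\Phi$,
\[
\lambda r_t'(\lambda)\geq\frac{\lambda\Phi'(\lambda)(\lambda-v)}{\Psi(\lambda)}=\frac{\epsilon(\lambda)}{h(\lambda)}\Big(1-\frac v\lambda\Big)\geq\chi(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Step 1: i) implies \eqref{D}. Suppose that the integral converges. If $b\geq0$, then by \eqref{deriv}, $r_t'(1)e^{-r_t(1)}$ has a positive limit. So $d_t\not\to0$ by Theorem \ref{thmrate}, and i) fails for $x=0$. If $b<0$, choose $w\in(0,\rho)$ with $\int_0^w\Phi/|\Psi|\leq1$. Then $v_t(\lambda_t(1))\geq w$ for large $t$, and Markov's inequality gives $\P_x(W_t>1)\leq e^{-xw}$. So i) fails for large $x$.

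From now on assume \eqref{D}. By Lemma \ref{leminit} and Theorem \ref{thmrate}, both i) and iii) are equivalent to $\delta_t\to0$.

Step 2: \eqref{E} implies $\delta_t\to0$. Let $t_n\to\infty$, $\lambda_n>0$ and $c_n=r_{t_n}(\lambda_n)$. We must show that $\lambda_nr_{t_n}'(\lambda_n)e^{-c_n}\to0$. This quantity is at most $c_ne^{-c_n}$, so we may assume that $c_n\leq C$. By Lemma \ref{leminit}, $\lambda_n\to0$ and $v_{t_n}(\lambda_n)\to0$. If $b\neq0$, then $\lambda_n/|\Psi(\lambda_n)|$ is bounded for large $n$, and \eqref{deriv} gives the claim. If $b=0$, it follows from Lemma \ref{lemchi}(i).

Step 3: $\delta_t\to0$ implies \eqref{E}. Only $b=0$ needs a proof. For each $u>0$ there is $t(u)$ with $r_{t(u)}(u)=1$, and $t(u)\geq1/\Phi(u)\to\infty$ as $u\to0$. By Lemma \ref{lemchi}(ii), $\chi(u)\leq e\,\delta_{t(u)}\to0$.

Step 4: iv) is equivalent to $\delta_t\to0$. Let $Q_t=\sup_z\mu_t([z,z+1])$. By \eqref{convol},
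\[
Q_t\min_{[0,1]}g\leq\delta_t\leq Q_t\sum_{j\in\mathbb Z}\max_{[j,j+1]}g .
\]
For every integer $n\geq1$,
\[
Q_t^2\leq\P\big(Y_t\tilde Y_t>0,\ |\ln(Y_t/\tilde Y_t)|\leq n\big)\leq2nQ_t .
\]
Since $p_t\to0$ and the two copies are exchangeable, iv) holds if and only if $Q_t\to0$.
\end{proof}

\begin{example}\label{exmixed}
Take $b=0$ and $\pi((z,\infty))=1/(z\ln^2z)$ for large $z$, so that $\Psi(u)\sim u/\ln(1/u)$ as $u\to0$. Let $a_1=1$ and $a_{n+1}=2n^2a_n$. Define $f=1$ on $(-\infty,1)$ and
\[
f(y)=a_n/y^2\ \text{ on }[a_n,na_n),\qquad f(y)=1/a_{n+1}\ \text{ on }[na_n,a_{n+1}).
\]
This function is nonincreasing, and its only jumps are at the points $na_n$, where it is halved. Take $\beta=0$ and $\nu((z,\infty))=f(\ln z)$, so that $\Phi(e^{-y})=\E[f(y+\ln\ee)]$. The ratio $f(y+s)/f(y)$ is bounded by a polynomial in $|s|$, uniformly in $y$. Hence $\Phi(e^{-y})\asymp f(y)$ and $1/h(e^{-y})\asymp yf(y)$ as $y\to\infty$, and \eqref{D} holds.

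Let $y\to\infty$. If the distance from $y$ to the jump points tends to infinity, dominated convergence gives $\Phi(\theta e^{-y})/f(y)\to1$ for all $\theta>0$, so $\epsilon(e^{-y})\to0$. If $y-na_n$ stays bounded, then $h(e^{-y})\asymp n$. Thus \eqref{E} holds, and so does \eqref{main}. However $h(e^{-a_n})\asymp1$, and $\Phi$ is not regularly varying, since $a_{n+1}\Phi(\theta e^{-na_n})\to2-e^{-\theta}$.
\end{example}

\subsection{All limit laws when $\int_0\frac{\Phi(u)}{|\Psi(u)|}\ddr u=\infty$}\label{secall}

\subsubsection{Statement of the classification}

For $\alpha\in(0,1]$ and $\theta>0$ put
\[
R_{\alpha,\kappa}(\theta)=\kappa^{-1}\ln(1+\kappa\theta^\alpha)\quad(\kappa>0),\qquad R_{\alpha,0}(\theta)=\theta^\alpha .
\]
Let $V_{\alpha,\kappa}$ have Laplace exponent $R_{\alpha,\kappa}$, and let $W_{\alpha,\kappa}=R_{\alpha,\kappa}(1/V_{\alpha,\kappa})$. The law of $V_{\alpha,\kappa}$ is a positive Linnik law if $\kappa>0$ (a gamma law when $\alpha=1$) and a positive stable law if $\kappa=0$. Thus $W_{\alpha,0}$ is a Mittag-Leffler variable, and $W_{1,0}=1$.

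\begin{theorem}\label{thmall}
Assume \eqref{D} and let $x\geq0$. Under $\P_x$, as $t\to\infty$, exactly one of the following occurs.
\begin{itemize}
\item[i)] Condition \eqref{E} holds, and $r_t(1/Y_t)\tod\ee$.
\item[ii)] Condition \condR{} holds for some $\alpha\in(0,1]$ and $\kappa\geq0$, and
\[
r_t(1/Y_t)\tod W_{\alpha,\kappa},\qquad \Phi^{-1}(1/t)\,Y_t\tod V_{\alpha,\kappa}.
\]
\item[iii)] None of these conditions holds, and $r_t(1/Y_t)$ does not converge in law.
\end{itemize}
The laws of $\ee$ and of the variables $W_{\alpha,\kappa}$ are pairwise distinct.
\end{theorem}

\begin{remark}
Each $W_{\alpha,\kappa}$ occurs: take $\Phi(u)=u^\alpha$ and $\Psi(u)=(\kappa/\alpha)u^{1+\alpha}$. Case iii) occurs too. For instance, let $\Psi$ be critical with $\Psi''(0+)\in(0,\infty)$. Then \eqref{D} holds and $h$ has a finite limit at $0$, whatever $\Phi$ is. So $r_t(1/Y_t)$ converges in law if and only if $\Phi$ is regularly varying at $0$, and the limit is $\ee$ if and only if the index is $0$.
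\end{remark}

To prove necessity, we rescale the mechanisms near $0$. Any limit of the rescaled mechanisms yields a model in which the law of the renormalized variable does not depend on time, and we show that only power functions have this property. Reducing an asymptotic relation to an exact convolution equation is the classical route to Mercerian theorems such as that of Drasin and Shea, see \cite[Chapter 5]{BGT}. Here the first order in time gives an equation of that classical type, which identifies the immigration mechanism. The branching mechanism appears only at the second order.

\subsubsection{A rigidity result}

We begin with a property of the entire function $1/\Gamma$.

\begin{lemma}\label{lemGamma}
For all $\alpha\in(0,1)$ and $\xi\in\R$, one has $1/\Gamma(1-2\alpha+i\xi)\neq1/\Gamma(1-\alpha)$.
\end{lemma}

\begin{proof}
For $\xi=0$, note that $1/\Gamma$ is nonpositive on $(-1,0]$, and positive and strictly increasing on $(0,1]$. In particular $\Gamma(1-\alpha)>1$. By conjugation, it now suffices to show that $\Gamma(w)\notin(1,\infty)$ when $w=a+i\xi$ with $|a|<1$ and $\xi>0$.

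Let $\xi\geq1$. Choose $j\in\{1,2\}$ with $a+j\in[1,2]$. Since $|w|\geq1$ and $|w+1|\geq1$, we have $|\Gamma(w)|\leq|\Gamma(w+j)|\leq\Gamma(a+j)\leq1$.

Let $0<\xi<1$. Put $\vartheta(a)=\operatorname{Im}\log\Gamma(a+i\xi)$, with the branch of $\log\Gamma$ on $\mathbb C\setminus(-\infty,0]$ that is real on $(0,\infty)$. The Weierstrass product gives
\[
\vartheta'(a)=\sum_{n\geq0}\frac{\xi}{(a+n)^2+\xi^2}>0,\qquad \vartheta(1)=-\gamma\xi+\sum_{n\geq1}\Big(\frac\xi n-\arctan\frac\xi n\Big).
\]
The last sum lies between $0$ and $\zeta(3)\xi^3/3$, and $\zeta(3)/3<1/2<\gamma<1$. So $-1<\vartheta(1)<0$. By the functional equation,
\[
\vartheta(-1)=\vartheta(1)-\arg(i\xi)-\arg(-1+i\xi)>-1-3\pi/2>-2\pi .
\]
Hence $\vartheta(a)\in(-2\pi,0)$ for $|a|<1$, and $\Gamma(w)$ is not a positive real number.
\end{proof}

Now let $\phi$ and $\psi$ be Bernstein functions such that, for some $H>0$,
\begin{equation}\label{adm}
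\phi(1)=1,\qquad \phi(u)\leq Hu\phi'(u),\qquad \psi(u)\leq H\phi(u)\qquad\text{for all }u>0 .
\end{equation}
They play the roles of $\Phi(u)$ and $\Psi(u)/u$. Define
\begin{equation}\label{star}
\partial_sv_s^*(\theta)=-v_s^*(\theta)\,\psi(v_s^*(\theta)),\qquad v_0^*(\theta)=\theta,\qquad r_s^*(\theta)=\int_0^s\phi(v_u^*(\theta))\ddr u .
\end{equation}
Since $\theta e^{-s\psi(\theta)}\leq v_s^*(\theta)\leq\theta$, these are well-defined $C^\infty$ functions of $(s,\theta)\in[0,\infty)\times(0,\infty)$. By \eqref{adm}, $u^{-1/H}\phi(u)$ is nondecreasing, so $\phi(0+)=0$ and $\phi(\infty)=\infty$. Set $K(u)=u\psi(u)\phi'(u)/\phi(u)^2\in[0,H]$. As in \eqref{recip},
\begin{equation}\label{recipstar}
\frac1{\phi(v_s^*(\theta))}=\frac1{\phi(\theta)}+\int_0^sK(v_u^*(\theta))\ddr u .
\end{equation}
So \eqref{sandwich} holds for $r^*$ and $\phi$. In particular $r_s^*(0+)=0$ and $r_s^*(\infty)=\infty$ for $s>0$.

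\begin{proposition}\label{proprigid}
Assume \eqref{adm}. Suppose that for each $s>0$, $r_s^*$ is the Laplace exponent of a random variable $Z_s\in(0,\infty)$, and that there is a random variable $W$ with
\[
r_s^*(1/Z_s)\overset{d}{=}W\quad\text{for all }s>0 .
\]
Then $\phi(u)=u^\alpha$ and $\psi(u)=(\kappa/\alpha)u^\alpha$, where $\alpha\in(0,1]$ and $\kappa\geq0$ depend only on the law of $W$.
\end{proposition}

\begin{proof}
Step 1: the first order in $s$. Let $\beta_*$ and $\nu_*$ be the drift and the L\'evy measure of $\phi$, and let $\bar\nu_*(y)=\nu_*((y,\infty))$. As $s\to0$ we have $r_s^*(\theta)\sim s\phi(\theta)$. Therefore $Z_s\to0$ in probability, and
\begin{equation}\label{weak}
s^{-1}(1-e^{-y})\P(Z_s\in\ddr y)\longrightarrow\beta_*\delta_0(\ddr y)+(1-e^{-y})\nu_*(\ddr y)
\end{equation}
weakly as finite measures on $[0,\infty)$, where $\delta_0$ is the Dirac mass at $0$. Indeed, the Laplace transform of the left side tends to $\phi(\theta+1)-\phi(\theta)$ for every $\theta\geq0$. At each continuity point $y>0$ of $\bar\nu_*$ we obtain
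\[
\frac{\P(W<r_s^*(1/y))}{r_s^*(1/y)}=\frac{\P(Z_s>y)}{r_s^*(1/y)}\underset{s\to0}{\longrightarrow}\frac{\bar\nu_*(y)}{\phi(1/y)} .
\]
As $s\downarrow0$, $r_s^*(1/y)$ decreases continuously to $0$. Hence $k=\lim_{w\to0}\P(W<w)/w$ exists in $[0,\infty)$, and $\bar\nu_*(y)=k\phi(1/y)$ at all these points. It follows that
\begin{equation}\label{first}
\phi(\theta)=\beta_*\theta+\theta\int_0^\infty e^{-\theta y}\bar\nu_*(y)\ddr y=\beta_*\theta+k\int_0^\infty\phi(\theta/y)e^{-y}\ddr y .
\end{equation}
If $k=0$, then $\phi(\theta)=\theta$. If $k>0$, then $\beta_*=0$, because the last integral is finite. Theorem \ref{thmDeny}, applied to $z\mapsto\phi(e^z)$, then shows that $\phi$ is a nonnegative combination of powers $\theta^a$ with $a<1$ and $k\Gamma(1-a)=1$. Since $\phi(0+)=0$, only $a>0$ can appear, and there is at most one such root. In both cases
\[
\phi(\theta)=\theta^\alpha,\qquad k=1/\Gamma(1-\alpha),\qquad \nu_*(\ddr y)=k\alpha y^{-1-\alpha}\ddr y,
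\]
where $\alpha\in(0,1]$ is determined by $k$, hence by the law of $W$. Now $K(u)=\alpha\psi(u)/u^\alpha$. It remains to show that $K$ is a constant determined by the law of $W$.

Step 2: the second order in $s$. By \eqref{star} and smoothness,
\begin{equation}\label{taylor}
r_s^*(\theta)=s\theta^\alpha-\frac{s^2}2\theta^{2\alpha}K(\theta)+O(s^3),\qquad e^{-r_s^*(\theta)}=1-s\theta^\alpha+\frac{s^2}2\theta^{2\alpha}\big(1+K(\theta)\big)+O(s^3).
\end{equation}
These expansions are locally uniform in $\theta>0$ and may be differentiated in $\theta$. Put
\[
D_s(y)=\frac1{r_s^*(1/y)}-\frac{y^\alpha}s,\qquad y>0 .
\]
By \eqref{recipstar}, $s/(\theta^{-\alpha}+Hs)\leq r_s^*(\theta)\leq s\theta^\alpha$, so $0\leq D_s\leq H$. By \eqref{taylor}, $D_s(y)\to K(1/y)/2$ as $s\to0$, locally uniformly in $y>0$.

We use the test functions
\[
G(y)=\int_0^yz^2e^{-z}\ddr z=2-(2+2y+y^2)e^{-y},\qquad f(z)=G(z^{1/\alpha}).
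\]
Then $f'(y^\alpha)=\alpha^{-1}y^{3-\alpha}e^{-y}$, and $f''$ is bounded and continuous on $[0,\infty)$ with $f''(0)=0$. The function $N(\tau)=\E[f(\tau/W)]$ depends only on the law of $W$. Fix $\theta>0$, write $\tau=s\theta^\alpha$, and let $s\to0$. By assumption,
\[
\tau/W\overset d=(\theta Z_s)^\alpha+\tau D_s(Z_s).
\]
Taylor's formula gives
\begin{equation}\label{split}
N(\tau)=\E[G(\theta Z_s)]+\tau\,\E\big[D_s(Z_s)f'((\theta Z_s)^\alpha)\big]+o(\tau^2).
\end{equation}
Indeed, the remainder is at most $H^2\tau^2\,\E\big[\sup\{|f''(z)|:0\leq z\leq(\theta Z_s)^\alpha+H\tau\}\big]$, and this expectation tends to $0$ by bounded convergence.

Let $\mathcal D=\theta\,\partial_\theta$ and $q(z)=(z-1)(z-2)$. Then $G(\theta y)=2-q(\mathcal D)e^{-\theta y}$, so \eqref{taylor} yields
\[
\E[G(\theta Z_s)]=2-q(\mathcal D)e^{-r_s^*(\theta)}=q(\alpha)\tau-\frac{\tau^2}2\big(q(2\alpha)+q(\mathcal D+2\alpha)K(\theta)\big)+O(\tau^3).
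\]
For the second term of \eqref{split}, note that $f'((\theta y)^\alpha)/(1-e^{-y})$ is continuous and tends to $0$ as $y\to0$ and as $y\to\infty$. Its product with $D_s(y)$ therefore converges uniformly on $[0,\infty)$, to a bounded continuous function vanishing at $0$. By \eqref{weak},
\[
\frac1s\E\big[D_s(Z_s)f'((\theta Z_s)^\alpha)\big]\longrightarrow\frac12\int_0^\infty K(1/y)f'((\theta y)^\alpha)\nu_*(\ddr y)=\frac{k\theta^\alpha}2\int_0^\infty K(\theta/y)y^{2-2\alpha}e^{-y}\ddr y .
\]
Altogether, $N(\tau)=q(\alpha)\tau-\frac{\tau^2}{2}\big(q(2\alpha)+\mathcal AK(\theta)\big)+o(\tau^2)$ as $\tau\to0$, where
\[
\mathcal AK(\theta)=q(\mathcal D+2\alpha)K(\theta)-k\int_0^\infty K(\theta/y)y^{2-2\alpha}e^{-y}\ddr y .
\]
But $N$ does not involve $\theta$. So there is a constant $C_W$, depending only on the law of $W$, such that
\begin{equation}\label{second}
\mathcal AK(\theta)=C_W\quad\text{for all }\theta>0 .
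\end{equation}

Step 3: solution of \eqref{second} for $\alpha<1$. In the variable $z=\ln\theta$, the operator $\mathcal A$ becomes $j\mapsto q(\partial_z+2\alpha)j-k\,\omega*j$, where $\omega(z)=e^{(3-2\alpha)z}\exp(-e^z)$ is a Schwartz function. Its Fourier multiplier is
\[
S(\xi)=q(2\alpha+i\xi)-k\Gamma(3-2\alpha-i\xi)=\Gamma(3-2\alpha-i\xi)\Big(\frac1{\Gamma(1-2\alpha-i\xi)}-\frac1{\Gamma(1-\alpha)}\Big).
\]
This function is smooth, and by Lemma \ref{lemGamma} it has no real zero. Let $\kappa=C_W/S(0)$ and $j(z)=K(e^z)-\kappa$. The function $j$ is bounded, hence a tempered distribution, and \eqref{second} gives $S\hat j=0$. So $\hat j$ vanishes on all compactly supported test functions, and $j=0$. Thus $K\equiv\kappa$.

Step 4: solution of \eqref{second} for $\alpha=1$. Here $k=0$, and $j(z)=K(e^z)$ solves $j''+j'=C_W$. So $j(z)=C_Wz+c_1+c_2e^{-z}$. Since $j$ is bounded on $\R$, $K$ is a constant $\kappa\geq0$. By \eqref{recipstar}, $r_1^*=R_{1,\kappa}$, so $W\overset d=W_{1,\kappa}$. If $\kappa=0$, then $W=1$. If $\kappa>0$, then $V_{1,\kappa}/\kappa$ is a gamma variable with shape $1/\kappa$ and scale $1$, and
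\[
-w\ln\P(W<w)=-w\ln\P\Big(\frac{V_{1,\kappa}}\kappa>\frac1{e^{\kappa w}-1}\Big)\underset{w\to0}{\longrightarrow}\frac1\kappa .
\]
So the law of $W$ determines $\kappa$ in this case too.
\end{proof}

\subsubsection{Proof of the classification, and linear renormalizations}

\begin{proof}[Proof of Theorem \ref{thmall}]
By Lemma \ref{leminit} we may take $x=0$. The convergence under \eqref{E} is given by Theorem \ref{thmE}.

Step 1: sufficiency of \condR. This condition implies $\Psi(u)/u\to0$, so $b=0$. The Bernstein functions $\Phi(u\,\cdot)/\Phi(u)$ converge to $\theta\mapsto\theta^\alpha$ as $u\to0$, so $\epsilon(u)\to\alpha$ and $(\epsilon h)(u)\to\kappa$. Let $\eta(t)=\Phi^{-1}(1/t)$ for large $t$. By \eqref{recip},
\[
\frac1{t\Phi(v_{st}(\theta\eta(t)))}\underset{t\to\infty}{\longrightarrow}\theta^{-\alpha}+\kappa s,\qquad\text{uniformly in }s\in[0,1].
\]
Hence $r_t(\theta\eta(t))\to\int_0^1(\theta^{-\alpha}+\kappa s)^{-1}\ddr s=R_{\alpha,\kappa}(\theta)$, and Lemma \ref{lemlin} gives both limits in ii).

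Under \condR{} one has $\chi(u)\to\alpha^2/(\alpha+\kappa)>0$. So \eqref{E} fails, and by Theorem \ref{thmE}, $W_{\alpha,\kappa}$ does not have the law of $\ee$. The laws of the $W_{\alpha,\kappa}$ are pairwise distinct by Proposition \ref{proprigid}, applied to $\phi(u)=u^\alpha$ and $\psi(u)=(\kappa/\alpha)u^\alpha$, for which $r_s^*(\theta)=R_{\alpha,\kappa}(s^{1/\alpha}\theta)$.

It remains to prove that some \condR{} holds if $W_t\tod W$ and \eqref{E} fails. We assume this from now on; in particular $b=0$.

Step 2: we claim that $\liminf_{u\to0}\chi(u)>0$. Otherwise, take $\lambda_n\to0$ with $\chi(\lambda_n)\to0$. Given $c>0$, choose $t_n$ with $r_{t_n}(\lambda_n)=c$. Then $t_n\geq c/\Phi(\lambda_n)\to\infty$. By Lemma \ref{lemchi}(i) and \eqref{basic}, $\P_0(W_{t_n}>c)\to e^{-c}$. Thus $\P(W>c)=e^{-c}$ at every continuity point $c>0$, and $W\overset d=\ee$. By Theorem \ref{thmE}, \eqref{E} holds, a contradiction. Consequently there are $H,u_0>0$ such that
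\begin{equation}\label{bounds}
\epsilon(u)\geq1/H\quad\text{and}\quad h(u)\leq H\qquad\text{for }0<u\leq u_0 .
\end{equation}

Step 3: rescaling. Let $\lambda_n\to0$ be any positive sequence, and consider the Bernstein functions
\[
\phi_n(u)=\frac{\Phi(\lambda_nu)}{\Phi(\lambda_n)},\qquad \psi_n(u)=\frac{\Psi(\lambda_nu)}{\lambda_nu\,\Phi(\lambda_n)}=h(\lambda_nu)\phi_n(u).
\]
By \eqref{bounds}, along a subsequence they converge to Bernstein functions $\phi,\psi$ satisfying \eqref{adm}. Define $v^*$ and $r^*$ by \eqref{star}. The function $v_s^n(\theta)=\lambda_n^{-1}v_{s/\Phi(\lambda_n)}(\lambda_n\theta)$ solves $\partial_sv_s^n=-v_s^n\psi_n(v_s^n)$ with initial value $\theta$. It stays in $[\theta e^{-Ms},\theta]$, where $M=\sup_n\psi_n(\theta)$. By Gronwall's lemma, $v_s^n(\theta)\to v_s^*(\theta)$ locally uniformly in $s$. Therefore
\[
r_{s/\Phi(\lambda_n)}(\lambda_n\theta)=\int_0^s\phi_n(v_u^n(\theta))\ddr u\longrightarrow r_s^*(\theta),\qquad s,\theta>0 .
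\]
By Lemma \ref{lemlin}, $r_s^*$ is the Laplace exponent of some $Z_s\in(0,\infty)$, and $W_{s/\Phi(\lambda_n)}\tod r_s^*(1/Z_s)$. Since $s/\Phi(\lambda_n)\to\infty$, we get $r_s^*(1/Z_s)\overset d=W$ for every $s>0$.

Proposition \ref{proprigid} now shows that along the subsequence,
\[
\Phi(\lambda_nu)/\Phi(\lambda_n)\to u^\alpha\quad\text{for all }u>0,\qquad h(\lambda_n)=\psi_n(1)\to\kappa/\alpha ,
\]
where $(\alpha,\kappa)$ depends only on the law of $W$. Every sequence $\lambda_n\to0$ has a subsequence with these same limits, which proves \condR.
\end{proof}

As in \cite{FMY}, a random variable in $[0,\infty]$ is called nondegenerate if its law is not carried by $\{0,\infty\}$. By \cite[Corollary 1]{FMY}, a non-critical process satisfying \eqref{D} has no linear renormalization with a nondegenerate limit. We can now say exactly which processes have one.

\begin{corollary}\label{corlin}
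Assume \eqref{D} and let $x\geq0$. There is a positive function $\eta$ such that $\eta(t)Y_t$ converges in law under $\P_x$ to a nondegenerate variable if and only if \condR{} holds for some $\alpha\in(0,1]$ and $\kappa\geq0$. The limit is then a constant multiple of $V_{\alpha,\kappa}$.
\end{corollary}

\begin{proof}
Sufficiency is part of Theorem \ref{thmall}. For necessity, take $x=0$ by Lemma \ref{leminit}. Then $r_t(\theta\eta(t))\to R(\theta)$, where $R$ is a nonconstant Bernstein function, and $\eta(t)\to0$ by Lemma \ref{leminit}(i). Let $c=R(1)>0$. Since $R$ is strictly increasing, $\lambda_t(c)/\eta(t)\to1$, and so
\[
\lambda_t(c)\,r_t'(\lambda_t(c))\longrightarrow R'(1)>0 .
\]
In particular $\delta_t\not\to0$, so \eqref{E} fails and $b=0$. Every $u>0$ equals $\lambda_t(c)$ for some $t\geq c/\Phi(u)$. Lemma \ref{lemchi}(i) thus gives $\liminf_{u\to0}\chi(u)>0$, and \eqref{bounds} holds.

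By \eqref{sandwich}, $t\Phi(\eta(t))\asymp1$. By \eqref{bounds}, for large $t$ the ratio $\Phi(\theta\eta(t))/\Phi(\eta(t))$ is at most $\theta^{1/H}$ if $\theta\leq1$, and at least $\theta^{1/H}$ if $\theta\geq1$. Using \eqref{sandwich} again, we get $R(0+)=0$ and $R(\infty)=\infty$. By Lemma \ref{lemlin}, $W_t$ converges in law, so we are in case ii) of Theorem \ref{thmall}. The form of the limit follows by convergence of types.
\end{proof}

\subsection{On the case $\int_0\frac{\Phi(u)}{|\Psi(u)|}\ddr u<\infty$}\label{secconv}

When \eqref{D} fails and $b>-\infty$, the linear limits of $Y_t$ are known, see \cite{Pinsky}, \cite[Theorem 3.20]{Li} and \cite[Section 3.1]{FMY}. We recall them in the proof below, which also identifies the limit of $W_t$ in each case.

\begin{proposition}\label{propconv}
Assume that \eqref{D} fails and let $x\geq0$. Then $r_t(1/Y_t)$ converges in law under $\P_x$. The limit is $\ee$ if and only if $b=-\infty$ and $x=0$.
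\end{proposition}

\begin{proof}
Write $I(w)=\int_0^w\Phi(u)/|\Psi(u)|\,\ddr u$. If $b<0$, then $I$ is a bijection from $(0,\rho)$ onto $(0,\infty)$, by Lemma \ref{leminit}(i) and \eqref{deriv}.

Case $b\geq0$. Here $v_t\to0$ and $r_t\uparrow I$, so $Y_t\tod V$, where $V$ has Laplace exponent $I$. By Dini's theorem $e^{-r_t}\to e^{-I}$ uniformly on $[0,\infty]$. Hence $W_t\tod I(1/V)$ for every $x$. This limit is not $\ee$, by Step 1 in the proof of Theorem \ref{thmE}.

Case $b=-\infty$. Fix $c>0$ and write $\lambda_t=\lambda_t(c)$. Then $\lambda_t\to0$ and $I(v_t(\lambda_t))-I(\lambda_t)=c$ for large $t$, so $v_t(\lambda_t)\to I^{-1}(c)$. Since $\lambda_t/\Psi(\lambda_t)\to0$, \eqref{deriv} shows that $\lambda_tv_t'(\lambda_t)$ and $\lambda_tr_t'(\lambda_t)$ tend to $0$. By \eqref{basic},
\[
\P_x(W_t>c)\longrightarrow\exp\big(-c-xI^{-1}(c)\big),
\]
which is the tail of $\ee$ exactly when $x=0$.

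Case $-\infty<b<0$. Fix $\lambda\in(0,\rho)$. Define $\eta(t)$ and $w(\theta)$ in $(0,\rho)$ by $v_t(\eta(t))=\lambda$ and $\int_\lambda^{w(\theta)}\ddr u/|\Psi(u)|=(\ln\theta)/|b|$. Then $\eta(t)\to0$, and for large $t$,
\[
\int_\lambda^{v_t(\theta\eta(t))}\frac{\ddr u}{|\Psi(u)|}=\int_{\eta(t)}^{\theta\eta(t)}\frac{\ddr u}{|\Psi(u)|}\longrightarrow\frac{\ln\theta}{|b|}.
\]
So $v_t(\theta\eta(t))\to w(\theta)$ and $r_t(\theta\eta(t))\to R(\theta):=I(w(\theta))$, with $w(0+)=R(0+)=0$ and $R(\infty)=\infty$. As in Lemma \ref{lemlin}, $W_t\tod R(1/V)$, where $V$ has Laplace exponent $xw+R$.

Suppose that this limit is $\ee$, and put $L=e^{-R}$. Then $\P(\theta V<1)=L(\theta)$ for all $\theta>0$. Taking $\ee$ independent of $V$, we get $L(\theta)e^{-xw(\theta)}=\P(\theta V<\ee)=\E[L(\theta/\ee)]$. Hence
\begin{equation}\label{contra}
J(\theta):=L(\theta)-\E[L(\theta/\ee)]\leq xw(\theta).
\end{equation}
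On the other hand $\theta w'(\theta)=|\Psi(w(\theta))|/|b|$. So $w$ is regularly varying at $0$ with index $1$, and $\theta R'(\theta)=\Phi(w(\theta))/|b|$. With $\Delta$ as in \eqref{kernels}, Fubini's theorem gives
\[
\frac{|b|J(\theta)}{\Phi(w(\theta))}=\int_\R L(\theta e^z)\frac{\Phi(w(\theta e^z))}{\Phi(w(\theta))}\Delta(z)\ddr z .
\]
The function $\Phi\circ w$ is increasing, $\Delta(z)$ has the sign of $z$, and $L\leq L(0+)=1$. By Fatou's lemma on $(0,\infty)$, the lower limit of the right side as $\theta\to0$ is at least $\int\Delta=\gamma>0$. If $\Phi'(0+)<\infty$, this lower limit is infinite, because the ratio in the integrand tends to $e^z$ and $\int_0^\infty e^z\Delta(z)\ddr z=\infty$. Since $\Phi(w(\theta))/w(\theta)\to\Phi'(0+)\in(0,\infty]$, in both cases $J(\theta)/w(\theta)\to\infty$. This contradicts \eqref{contra}.
\end{proof}

\end{document}
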